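\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Cok{Cok}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\soc{soc}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The Swiss Cheese Theorem via Four Subspaces]
{The Swiss Cheese Theorem via the Four Subspace Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moore and Schmidmeier have determined the dimension types of the
indecomposable systems $(V,T,U_1,U_2)$ in which $T$ is a linear operator
with $T^4=0$ and $U_1\subset U_2$ are invariant subspaces. We give a
short proof of their theorem over an arbitrary field. A system is encoded
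by four lattices over $k[[T]]$, and a lattice of least total distance from
these turns it into a configuration of subspaces. Apart from four
explicit series, the indecomposable configurations are governed by a sum
of eight squares, which is bounded by induction on the dimension. The
only classification that is used is the classical one for quivers of type
$\widetilde{\mathbb D}_4$ and $\widetilde{\mathbb A}_7$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an arbitrary field. An object of the category
$\mathcal S(4)$, or a {\it system}, is a tuple $M=(V,T,U_1,U_2)$ where
$V$ is a finite dimensional $k[T]/(T^4)$-module and $U_1\subset U_2$ are
submodules. Its {\it dimension type} is
$$(x,y,z)=(\dim U_1,\ \dim U_2/U_1,\ \dim V/U_2).$$

\subsection{The Swiss Cheese Theorem}
Call a triple of integers {\it narrow} if no two of its entries differ by
more than $3$, and let $\mathbb N=\{0,1,2,\dots\}$. The purpose of this
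paper is a simpler proof of the following result
\cite[Theorem~1.1]{ms}.

\begin{theorem}[Moore--Schmidmeier]\label{main}
The dimension types of the indecomposable objects of $\mathcal S(4)$ are
precisely the following.
\begin{enumerate}
\item The non-zero narrow triples in $\mathbb N^3$ which do not lie in
$$\{(1,3,1),\ (1,4,1),\ (3,1,3)\}+\mathbb N(2,2,2).$$
\item The triples in $t+\mathbb N(2,2,2)$, where $t$ is a permutation of
$(4,0,0)$ or of $(4,2,0)$, or one of $(5,4,1)$, $(5,2,1)$, $(1,4,5)$,
$(1,2,5)$.
\end{enumerate}
\end{theorem}

The name refers to the holes at $(3,1,3)+\mathbb N(2,2,2)$: these triples
are missing although all six of their neighbors occur.

\subsection{The two proofs}
The proof in \cite{ms} builds on the description of $\mathcal S(4)$ in
Moore's dissertation \cite{diss}, which follows the method of \cite{rs}.
It needs the module category of a tubular algebra, the insertion of rays
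into its tubes, a fundamental domain in a covering, and the density of
the covering functor. The dimension types are then computed from the $63$
positive roots of $\mathbb E_7$, and they are realized with the help of
four further algebras.

\smallskip
We keep the outline of that proof: pass to graded objects, set aside a
few series, and treat the rest with a quadratic form. But each step is
done directly. The grading comes from the choice of one extremal lattice.
The theory of tubular algebras is replaced by a splitting lemma and one
reduction step. The quadratic form is a sum of squares, so that its roots
are visible at once and can be realized uniformly. No result of \cite{ms}
or \cite{diss} is used.

\subsection{Related results}
Our chains of lattices are modules over a tiled order. The passage from
such orders to periodic posets is due to Zavadskij and Kirichenko, see
\cite[Chapter~13]{simson}; it is applied to closely related orders in
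\cite{jks}. Adjusting a lattice until its reduction is semistable is an
idea familiar from Langton's work \cite{langton}. For operators with one
invariant subspace, a cyclic symmetry like the one used here is studied
in \cite{triangle}, and the link with weighted projective lines is
established in \cite{klm}.

Over an algebraically closed field, Proposition~\ref{bound} is an
instance of Ringel's theory of tubular algebras \cite{ringel}. The
reduction step in our proof of it is modelled on his shrinking functors
and on the tubular mutations of \cite{lm}. Realizing a root by a module
with smallest endomorphism ring is also a standard device, see
\cite{ringel}.

\subsection{Organization of this paper}
Section~2 translates systems into configurations of subspaces. In
Section~3 we bound the quadratic form on the indecomposable
configurations and realize its roots. Section~4 lists the resulting
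triples and completes the proof of Theorem~\ref{main}.

\section{The category $\mathcal S(4)$ and towers of subspaces}

\subsection{Euclidean quivers}\label{euclid}
We use the following facts about representations of a Euclidean quiver
without oriented cycles. They hold over any field \cite{dr}. A
representation is {\it preprojective}, {\it regular} or {\it
preinjective} if all its indecomposable summands have negative, zero or
positive defect $\partial$, respectively.

\begin{itemize}
\item[(E1)] If $Y$ lies in an earlier one of these three classes than
$Z$, then $\Hom(Z,Y)=0$ and $\Ext^1(Y,Z)=0$.
\item[(E2)] The regular representations are closed under kernels,
cokernels and extensions. In this abelian category each indecomposable
object is uniserial, with composition factors
$R,\tau^{-1}R,\tau^{-2}R,\dots$ from the socle upwards. Here $\tau$ is
the Auslander--Reiten translation.
\item[(E3)] The dimension vectors of the indecomposable representations
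are the non-zero non-negative vectors on which the Tits form is $0$ or
$1$.
\end{itemize}

For regular representations, the terms simple, socle, top, radical and
length refer to the category in (E2). We write $q_Z$ for the value of the
Tits form at the dimension vector of $Z$.

\smallskip
A {\it quadruple} $B$ is a finite dimensional space $W$ with four
subspaces $B_i$, $i\in\mathbb Z/4$. It is a representation of a quiver of
type $\widetilde{\mathbb D}_4$. With $r=\dim W$ and $b_i=\dim B_i$ we
have
$$\textstyle \partial B=\sum b_i-2r,\qquad q_B=\sum(b_i-\frac r2)^2.$$
Let $R_i$ be the quadruple in $k$ whose non-zero subspaces are those with
indices $i$ and $i+1$. It is simple regular, $\tau R_i=R_{i+2}$, and
\begin{equation}\label{hom}
\Hom(R_i,B)=B_i\cap B_{i+1},\qquad
\Hom(B,R_{j+1})=\big(W/(B_{j-1}+B_j)\big)^*.
\end{equation}
The uniserial quadruple $R_i[r]$ with socle $R_i$ and length $r$ has
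$\dim W=r$. If $r$ is even, its top is $R_{i+2}$ and all $b_j$ equal
$\frac r2$. If $r$ is odd, its top is $R_i$, and
$b_i=b_{i+1}=\frac{r+1}2$, $b_{i+2}=b_{i+3}=\frac{r-1}2$.

\subsection{A splitting lemma}

\begin{lemma}\label{split}
Let $Z$ be a representation of a Euclidean quiver. For finitely many
pairwise non-isomorphic simple regular $R$ with $\End R=k$, let subspaces
$K_R\subset\Hom(R,Z)$ and $K'_R\subset\Hom(Z,R)$ be given. Suppose that
$0$ and $1$ are the only idempotents in $\End Z$ which preserve all these
subspaces. Then $Z$ is preprojective, or preinjective, or indecomposable
regular.
\end{lemma}

\begin{proof}
The subspaces define a diagram
$$\textstyle S=\bigoplus R\otimes K_R\ \xrightarrow{\ f\ }\ Z\
\xrightarrow{\ g\ }\ S'=\bigoplus R\otimes (K'_R)^*,$$
and each direct decomposition of this diagram gives an idempotent which
preserves them. Write $Z=P\oplus Y\oplus I$ with $P$ preprojective, $Y$
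regular and $I$ preinjective. By (E1), $f=(0,f_Y,f_I)$ and
$g=(g_P,g_Y,0)$. As $S$ is semisimple, $S=S_1\oplus\Ker f_Y$. Since
$\Ext^1(\Cok f_Y,I)=0$, there is $h:Y\to I$ with $hf_Y=f_I$ on $S_1$.
After replacing $Y$ by the graph of $h$, the map $f$ sends $S_1$ into $Y$
and $\Ker f_Y$ into $I$. Dually, we can replace $P$ by the graph of a map
$P\to Y$ so that $g$ sends $P$ into a complement of $g(Y)$. Now the
diagram is the direct sum of three diagrams with middle terms $P$, $Y$,
$I$. Hence at most one of these terms is non-zero.

\smallskip
Suppose that $Z\ne0$ is regular. Then $f$ is injective and $g$ is
surjective, so we view $S$ as a subobject of $\soc Z$, and $Z'=\Ker g$
contains $\rad Z$. Let $l$ be the Loewy length of $Z$. In an object of
Loewy length $l$, each uniserial subobject of length $l$ is a direct
summand, because it projects injectively, hence bijectively, to one of
the terms in a decomposition into uniserial objects.

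Choose a uniserial $U\subset Z$ of length $l$, inside $Z'$ if possible.
If $\soc U\subset S$, let $\pi$ be any projection of $Z$ onto $U$.
Otherwise $U$ embeds in $Z/S$, and we choose a projection with
$\pi(S)=0$. In both cases $\pi(S)\subset S$. Also $\pi(Z')\subset Z'$:
either $U\subset Z'$, or $Z'$ has Loewy length less than $l$, and then
$\pi(Z')\subset\rad U\subset Z'$. Thus $\pi$ preserves the given
subspaces, and $Z=U$.
\end{proof}

\subsection{Towers}
A {\it tower} $X=(A,B,D)$ consists of three quadruples in the same space
$W$, its {\it floors}, such that
$$A_i\subset B_i\cap B_{i+1},\qquad B_i\subset D_i\cap D_{i+1}
\qquad(i\in\mathbb Z/4).$$
Morphisms are the linear maps which preserve the twelve subspaces. A
sequence is exact if it is exact on the ambient spaces and on each of the
subspaces. We write $r,a_i,b_i,d_i$ for the dimensions of
$W,A_i,B_i,D_i$, and we denote a floor by $0$ or $W$ if all its subspaces
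are $0$ or $W$.

\begin{corollary}\label{middle}
An indecomposable tower satisfies one of the following.
\begin{enumerate}
\item $B$ is preprojective and $A=0$.
\item $B$ is preinjective and $D=W$.
\item $B$ is indecomposable regular, $\sum a_i\le1$ and
$\sum(r-d_j)\le1$. If $A_i\neq0$, then $B$ has socle $R_i$; if
$D_j\neq W$, then $B$ has top $R_{j+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{hom} we have $A_i\subset\Hom(R_i,B)$ and
$(W/D_j)^*\subset\Hom(B,R_{j+1})$. Apply Lemma~\ref{split}, then (E1) and
(E2).
\end{proof}

\subsection{From towers to systems}
A {\it lattice} in a finite dimensional $k((T))$-space is a finitely
generated $k[[T]]$-submodule which spans the space. A tower $X$ defines
four lattices in $W((T))$,
\begin{equation}\label{graded}
N_i=T^{-1}A_i\oplus B_i\oplus TD_i\oplus T^2W[[T]].
\end{equation}
They satisfy $TN_i\subset N_{i+1}$ for $i\in\mathbb Z/4$. Equivalently,
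the lattices $L_i=T^{-i}N_i$, $0\le i\le3$, form a chain
$L_0\subset L_1\subset L_2\subset L_3\subset T^{-4}L_0$. So we obtain an
additive functor to $\mathcal S(4)$,
$$M(X)=(L_3/L_0,\ T,\ L_1/L_0,\ L_2/L_0).$$
Since $L_{i+1}/L_i\cong N_{i+1}/TN_i$, the dimension type of $M(X)$ is
\begin{equation}\label{type}
(r+n_1-n_0,\ r+n_2-n_1,\ r+n_3-n_2),\qquad\text{where } n_i=a_i+b_i+d_i.
\end{equation}

\begin{lemma}\label{local}
If $X$ is indecomposable, then $M(X)$ is indecomposable or zero.
\end{lemma}

\begin{proof}
Let $E$ be the ring of $k((T))$-linear endomorphisms of $W((T))$ which
preserve each $N_i$. A series $\sum T^lf_l$ with $f_l\in\End_kW$ lies in
$E$ if and only if each term does, and the terms of degree $0$ form
$\End X$. So $E/TE$ is a finite dimensional $\mathbb Z$-graded algebra
whose part of degree $0$ is local. Such an algebra is local \cite{gg}.
(Its homogeneous non-units are nilpotent. They span an ideal, which is
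nilpotent by Wedderburn's theorem, and the factor is a division ring.) As
$E$ is finitely generated over $k[[T]]$, it is local too. Each
endomorphism of $M(X)$ lifts to the free module $L_3$, so $\End M(X)$ is
a factor ring of $E$.
\end{proof}

\subsection{The median lattice}

\begin{proposition}\label{dense}
Each system in $\mathcal S(4)$ is isomorphic to $M(X)$ for some tower
$X$.
\end{proposition}

\begin{proof}
Map a free $k[[T]]$-module $L_3$ of finite rank onto $V$. Let
$L_0,L_1,L_2$ be the preimages of $0,U_1,U_2$, and put $N_i=T^iL_i$. Then
$TN_i\subset N_{i+1}$ for all $i\in\mathbb Z/4$. We have to bring the
$N_i$ into the form \eqref{graded}.

\smallskip
{\it Step 1: The tower.} Choose a lattice $C$ which minimizes
$$\delta(C)=\sum_i\dim\,(N_i+C)/(N_i\cap C)$$
and is maximal under inclusion among the minimizers. This is possible
since $\delta(C)$ bounds the index of $C$ relative to $N_0$. Put
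$W=C/TC$, and let $A_i$, $B_i$, $D_i$ be the images in $W$ of
\begin{equation}\label{three}
C\cap TN_i,\qquad C\cap N_i,\qquad C\cap T^{-1}N_i.
\end{equation}
They form a tower $X=(A,B,D)$. For lattices $C_1\subset C_2$ we have
$$\delta(C_2)-\delta(C_1)=4\dim C_2/C_1
-2\sum_i\dim\,(N_i\cap C_2)/(N_i\cap C_1).$$
So if $W'=C'/TC$ is a subspace of $W$, then
\begin{align*}
\delta(T^{-1}C')-\delta(C)&=-2\,\partial\big(W';\,A_i\cap W'\big),\\
\delta(C')-\delta(C)&=2\,\partial\big(W/W';\,(B_i+W')/W'\big).
\end{align*}
The first number is positive for $W'\ne0$, and the second is
non-negative. Hence {\it $A$ is preprojective, and $B$ has no
preprojective summand.} Neither has $D$, because $D_i\supset B_i$.

Taking for $W'$ a line or a hyperplane, we also get $A_i\cap A_{i+1}=0$
and $B_i+B_{i-1}+B_{i-2}=W$. As $T^2N_i\subset TN_i\cap TN_{i+1}$, the
first equation gives $C\cap T^2N_i\subset TC$, and hence
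$T^2N_i\subset TC$. As $T^{-2}N_i\supset N_i+N_{i-1}+N_{i-2}$, the second
one and Nakayama's lemma give $C\subset T^{-2}N_i$. Thus
\begin{equation}\label{sandwich}
T^2C\subset N_i\subset T^{-1}C.
\end{equation}

\smallskip
{\it Step 2: $\Ext^1(X,Y)=0$ for $Y=(D,W,W)$ and for $Y=(B,D,W)$.} We
first note that an extension $0\to Y\to G\to X\to0$ splits in the
following two cases.

(a) The two upper floors of $Y$ are the full space, and its lowest floor
has no preprojective summand. Indeed, by (E1) there is a section for the
lowest floors, and the upper floors of $G$ are the full preimages of
those of $X$.

(b) $Y=I_j$ is the tower in $k$ whose only zero subspaces are those in
the positions $A_{j-1}$, $A_j$, $B_j$. Indeed, the subspace of $G$ in
position $B_j$ meets $k$ trivially, and any linear retraction onto $k$
which vanishes on it is a morphism of towers.

The tower $(D,W,W)$ is of type (a). For $(B,D,W)$, consider the map of
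quadruples given by \eqref{hom},
$$\textstyle\psi:B\to\bigoplus_jR_{j+1}\otimes W/D_j.$$
It vanishes on the preinjective part of $B$. So its image is regular, and
its kernel has no preprojective summand. The image projects onto each of
the four isotypic components of the semisimple target, hence $\psi$ is
onto. In particular $W\to\bigoplus_j W/D_j$ is onto, and therefore so is
$D_i\to\bigoplus_{j\ne i}W/D_j$. With $W_0=\bigcap D_j$ we obtain an
exact sequence
$$\textstyle 0\to(\Ker\psi,W_0,W_0)\to(B,D,W)\to
\bigoplus_jI_j\otimes W/D_j\to0,$$
and (a) and (b) apply to its end terms.

\smallskip
{\it Step 3: The grading.} The images of the modules \eqref{three} make
$C/T^3C$ into a tower. Its filtration by the powers of $T$ has the
factors $X$, $(B,D,W)$ and $(D,W,W)$. By Step~2, the projection onto $X$
has a section, which we lift to a linear map $s:W\to C$. Since
$T^3C\subset TN_i$, we have
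$$s(A_i)\subset TN_i,\qquad s(B_i)\subset N_i,\qquad
s(D_i)\subset T^{-1}N_i.$$
Use $s$ to identify $C$ with $W[[T]]$. Then $N_i$ contains the right hand
side of \eqref{graded}. By \eqref{sandwich}, both have dimension
$a_i+b_i+d_i$ modulo $T^2C$, so they are equal.
\end{proof}

By Lemma~\ref{local} and Proposition~\ref{dense}, {\it the dimension
types of the indecomposable systems are the non-zero triples \eqref{type}
given by the indecomposable towers.}

\subsection{Four exceptional series}\label{exceptional}
Call an indecomposable tower {\it exceptional} if $A\neq0$ and $D\ne W$.
By Corollary~\ref{middle}, there is exactly one for each
$i\in\mathbb Z/4$ and each $r\ge1$. It has $B=R_i[r]$, the line
$A_i=B_i\cap B_{i+1}$, and the hyperplane $D_j=B_{j-1}+B_j$, where
$j=i-1$ for odd $r$ and $j=i+1$ for even $r$. Up to an additive constant,
$(n_i,n_{i+1},n_{i+2},n_{i+3})$ is $(2,1,0,-1)$ or $(1,-1,0,0)$,
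respectively. So the dimension types are as follows.
$$\begin{array}{ll|cccc}
&&i=0&i=1&i=2&i=3\\ \hline
r\text{ odd:}&(r-1)(1,1,1)\ +&(0,0,0)&(4,0,0)&(0,4,0)&(0,0,4)\\
r\text{ even:}&(r-2)(1,1,1)\ +&(0,3,2)&(3,0,3)&(2,3,0)&(3,2,3)
\end{array}$$

The towers $(0,A,B)$ and $(A,B,W)$ have the same endomorphisms and give
the same triple \eqref{type}. Hence it remains to study towers of the
form $(A,B,W)$. We call them {\it crowns} and write them as $(A,B)$.

\section{The dimension types of crowns}

\subsection{A sum of eight squares}
The eight subspaces of a crown form a cycle
$$B_0\supset A_0\subset B_1\supset A_1\subset B_2\supset A_2\subset
B_3\supset A_3\subset B_0.$$
Along this cycle we define heights $\eta_j$ and steps $\eps_j$, for
$j\in\mathbb Z/8$, by
$$\eta_{2i}=b_i-\tfrac r2,\qquad \eta_{2i+1}=a_i,\qquad
\eps_j=\eta_j-\eta_{j-1}.$$
Then $\sum\eps_j=0$ and $\eps_j\in\frac r2+\mathbb Z$. The dimension type
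\eqref{type} becomes
\begin{equation}\label{t}
t(r,\eps)=(r+\eps_1+2\eps_2+\eps_3,\ \ r+\eps_3+2\eps_4+\eps_5,\ \
r+\eps_5+2\eps_6+\eps_7).
\end{equation}
Put $Q_j=W/B_j$ and $c_j=\dim Q_j$, and consider the quadratic form
\begin{equation}\label{q}
q=\frac12\sum_{j=1}^8\eps_j^2
=r^2+\sum_i\big(a_i^2+c_i^2-ra_i-rc_i+a_ic_i+a_ic_{i+1}\big).
\end{equation}
Clearly $q\le1$ holds if and only if
\begin{itemize}
\item $r$ is even and $\eps=e_j-e_l$ is a difference of two unit vectors,
possibly equal, or
\item $r$ is odd and $\eps$ has four entries $\frac12$ and four entries
$-\frac12$.
\end{itemize}
We call such pairs $(r,\eps)$ {\it admissible}, for any $r\in\mathbb Z$.
The non-zero vectors $\eps$ which occur are the roots of $\mathbb E_7$,
but we do not need this.

\subsection{From crowns to admissible pairs...}

\begin{proposition}\label{bound}
Each indecomposable crown $X$ satisfies $q\le1$.
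\end{proposition}

\begin{proof}
We use induction on $r$. For $r=1$ all $\eps_j$ are $\pm\frac12$, so let
$r>1$.

\smallskip
{\it Step 1: A representation of $\widetilde{\mathbb A}_7$.} Consider the
natural maps
$$\textstyle\mathbf A=\bigoplus A_i\ \xrightarrow{\ \alpha\ }\ W\
\xrightarrow{\ \beta\ }\ \mathbf Q=\bigoplus Q_j,\qquad
\varphi=\beta\alpha.$$
A vector in $\bigcap B_j$ outside of $\sum A_i$ would span a direct
summand of $X$. So $\Ker\beta\subset\im\alpha$, and $\beta$ induces an
isomorphism
\begin{equation}\label{iso}
W/\im\alpha\ \cong\ \im\beta/\im\varphi.
\end{equation}
The components $A_i\to Q_i$ and $A_i\to Q_{i+1}$ of $\varphi$ vanish. The
other eight form a representation $Z$ of a quiver of type
$\widetilde{\mathbb A}_7$, with defect $\sum a_i-\sum c_j$. By \eqref{q},
\begin{equation}\label{qZ}
\textstyle q=q_Z+(r-\sum a_i)(r-\sum c_j).
\end{equation}
Let $H$ be the representation with $k$ at each vertex, with $1$ on the
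arrows $A_i\to Q_{i+2}$ and $-1$ on the arrows $A_i\to Q_{i+3}$. It is
simple regular with $\tau H\cong H$, and
$$\Ker\alpha\subset\Ker\varphi=\Hom(H,Z),\qquad
(\Cok\beta)^*\subset(\Cok\varphi)^*=\Hom(Z,H).$$

Suppose that a decomposition $Z=Z'\oplus Z''$ is compatible with
$\Ker\alpha$ and $\im\beta$. Then
$\im\alpha=\alpha\mathbf A'\oplus\alpha\mathbf A''$. Enlarge
$\alpha\mathbf A'$ to $W'$ by adjoining preimages of a basis of a
complement of $\varphi\mathbf A'$ in $\im\beta\cap\mathbf Q'$, and define
$W''$ likewise. By \eqref{iso}, $W=W'\oplus W''$. This is a decomposition
of $X$ which induces that of $Z$, so $Z'=0$ or $Z''=0$. Hence
Lemma~\ref{split} applies to $Z$.

Assume that $Z$ is indecomposable regular. Then $\sum a_i=\sum c_j$, and
\eqref{iso} gives
$$\textstyle |r-\sum a_i|\ \le\ \dim\Ker\varphi=\dim\Cok\varphi.$$
If $\Ker\varphi=0$, then $q=q_Z\le1$ by \eqref{qZ} and (E3). Otherwise
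all composition factors of $Z$ are $H$, so $q_Z=0$ and
$\dim\Ker\varphi=1$. Again $q\le1$.

If $Z$ is preinjective, its eight maps are surjective. For otherwise $Z$
would have a non-zero map to the regular representation
$k\xrightarrow{1}k$ supported on the other arrow with the same target.
Dually, if $Z$ is preprojective, its eight maps are injective. In this
case we replace $X$ by the crown in $W^*$ with lower subspaces
$B_{-i}^\perp$ and upper subspaces $A_{-i}^\perp$, which has the same $r$
and $q$. So from now on we may assume
\begin{equation}\label{onto}
A_i+B_{i+2}=A_i+B_{i+3}=W\qquad\text{for all }i.
\end{equation}

\smallskip
{\it Step 2: Two boundary cases.} By \eqref{q},
$$\textstyle q=q_A+\sum_jc_j(c_j+a_{j-1}+a_j-r).$$
If $B=W$, then $A$ is indecomposable and $q=q_A\le1$. Otherwise we rotate
the indices so that $B_0\ne W$. If some $A_i\cap A_{i+1}$ is non-zero,
then $A$ is not preprojective, by \eqref{hom}. Corollary~\ref{middle} for
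the tower $(0,A,B)$ then shows that $A$ is uniserial with top $R_1$, and
that $(c_0,c_1,c_2,c_3)=(1,0,0,0)$. From Section~\ref{euclid} we get
$q_A=r-a_3-a_0$, both sides being $0$ for even $r$ and $1$ for odd $r$.
Hence $q=1$.

\smallskip
{\it Step 3: The reduction.} Now $B_0\neq W$, and $A_i\cap A_{i+1}=0$ for
all $i$. Define a crown $X'$ in the smaller space $W'=B_0\cap B_2$ by
\begin{gather*}
A_i'=A_i\cap W',\qquad B_1'=B_1\cap W',\qquad B_3'=B_3\cap W',\\
B_0'=(A_3\oplus A_0)\cap W',\qquad B_2'=(A_1\oplus A_2)\cap W'.
\end{gather*}
By \eqref{onto} we have $W/W'=Q_0\oplus Q_2$, where $A_3$ and $A_0$ both
have image $Q_2$, while $A_1$ and $A_2$ both have image $Q_0$. Therefore
\begin{equation}\label{recover}
\begin{gathered}
B_0=W'+A_0,\qquad B_2=W'+A_1,\\
B_1=B_1'+A_0+A_1,\qquad B_3=B_3'+A_2+A_3,
\end{gathered}
\end{equation}
and the projections of $B_0'$ and $B_2'$ to the summands $A_i$ induce
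isomorphisms
$$A_0\cong B_0'/A_3',\quad A_3\cong B_0'/A_0',\quad
A_1\cong B_2'/A_2',\quad A_2\cong B_2'/A_1'.$$
So $\End X'$ acts on each $A_i$, and the embeddings
$B_0'\to A_3\oplus A_0$ and $B_2'\to A_1\oplus A_2$ are equivariant. The
sum map $W'\oplus\mathbf A\to W$ is onto, and its kernel consists of the
pairs $(-\alpha u,u)$ with $u\in B_0'\oplus B_2'\subset\mathbf A$. This
kernel is invariant. Hence the action of $\End X'$ on $W'$ extends to an
action on $W$, which preserves the $A_i$ and, by \eqref{recover}, the
$B_j$. Thus $\End X'$ is a subring of $\End X$, and $X'$ is
indecomposable.

It remains to see that $X'$ has the same $q$ as $X$. In passing to $X'$,
the numbers $r,b_1,b_3$ drop by $c_0+c_2$, the numbers $a_3,a_0$ drop by
$c_2$, and $a_1,a_2$ drop by $c_0$. Moreover $b_0'=a_3+a_0-c_2$ and
$b_2'=a_1+a_2-c_0$. With $m=\frac12(c_0-c_2)$ this gives
$$\eps'=(\eps_8+m,\ \eps_2-m,\ \eps_3-m,\ \eps_5+m,\
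\eps_4-m,\ \eps_6+m,\ \eps_7+m,\ \eps_1-m).$$
Since $\eps_1+\dots+\eps_4=b_2-b_0=2m$ and $\eps_5+\dots+\eps_8=-2m$, we
find
$$\textstyle\sum(\eps'_j)^2=\sum\eps_j^2-4m^2-4m^2+8m^2=\sum\eps_j^2.$$
By induction, $q\le1$.
\end{proof}

\subsection{...and back to crowns}

\begin{proposition}\label{realize}
Each admissible pair $(r,\eps)$ with $r\ge2$ belongs to an indecomposable
crown.
\end{proposition}

\begin{proof}
The steps $\eps_j$ determine the heights $\eta_j$ up to a constant, which
we fix by the condition $\min a_i=0$. The resulting numbers $a_i$, $b_i$
are integers. We have $a_i\le b_i,b_{i+1}$ because
$|\eps_j|\le\frac r2$. We have $b_i\le r$ because $\eta_{2i}\le1$ for
even $r$ and $\eta_{2i}\le\frac32$ for odd $r$. So there are crowns with
these dimensions: take all subspaces from one complete flag.

\smallskip
{\it Case 1: $\sum b_i=2r$,} that is, $\sum\eta_{2i}=0$. If $r$ is even,
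the heights take at most two consecutive integer values. So all
$\eta_{2i}$ vanish, and $\sum a_i^2=q\le1$. Then the dimensions are
realized by a crown with $B=R_i[r]$, for a suitable $i$. If $r$ is odd,
the $\eta_{2i}$ are at least $-\frac12$ and consecutive ones differ by at
most $1$, so they are all $\pm\frac12$. By (E3) there is an
indecomposable quadruple $B$ with dimensions $r$, $b_i$. Moreover
$a_i\le1$, with equality only if $b_i=b_{i+1}=\frac{r+1}2$. So we can
choose $A_i\subset B_i\cap B_{i+1}$ of dimension $a_i$. For either parity
the crown is indecomposable, because $B$ is.

\smallskip
{\it Case 2: $\sum b_i\neq2r$.} Here $\eps\ne0$, so $q=1$. View crowns as
representations of the quiver with arrows $A_i\to W\to Q_j$, bound by the
eight zero relations from $A_i$ to $Q_i$ and to $Q_{i+1}$. They are
closed under extensions. For crowns $X'$, $X''$, the group
$\Ext^1(X',X'')$ is the middle cohomology of the usual three term complex
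indexed by the vertices, the arrows and the relations. This complex has
Euler characteristic
$$\langle X',X''\rangle=r'r''+\sum_i\big(a_i'a_i''+c_i'c_i''-a_i'r''
-r'c_i''+a_i'c_i''+a_i'c_{i+1}''\big).$$
So $\langle X',X''\rangle\ge0$ if $\Ext^1(X',X'')=0$. By \eqref{q},
$\langle X,X\rangle=q(X)$.

Among the crowns with the given dimensions, choose $X$ with $\dim\End X$
minimal. Suppose that $X=X'\oplus X''$ with non-zero summands. The middle
term of a non-split extension has a smaller endomorphism ring than the
direct sum of the end terms. Hence $\Ext^1(X',X'')=0=\Ext^1(X'',X')$, and
$$1=q(X')+q(X'')+\langle X',X''\rangle+\langle X'',X'\rangle$$
is a sum of non-negative integers. We may assume $q(X'')=0$. Then
$\eps''=0$ and $\eps'=\eps$, so $q(X')=1$ and
$\langle X',X''\rangle=0$. The heights of $X''$ are constant, and they
vanish since $\min a_i=0$. Thus $a_i''=0$ and $c_i''=\frac{r''}2$ for all
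$i$, and we reach the contradiction
$$\textstyle 0=\langle X',X''\rangle+q(X'')=\langle X,X''\rangle
=\frac{r''}2\,(2r-\sum b_i).\qedhere$$
\end{proof}

\section{The list of triples}

\subsection{The triples given by admissible pairs}
Let $\Omega\subset\mathbb Z^3$ be the set of all $t(r,\eps)$ with
$(r,\eps)$ admissible. In this section we write triples without commas,
and $\bar1$, $\bar2$ stand for $-1$, $-2$.

\begin{lemma}\label{list}
Up to integer multiples of $222$, the set $\Omega$ consists of the narrow
triples other than $\pm1\bar11$ and $\pm1\bar21$, together with the six
permutations of $20\bar2$ and the four triples $\pm30\bar1$,
$\pm\bar103$.
\end{lemma}

\begin{proof}
By \eqref{t}, $t(r,\eps)=(r,r,r)+\sum\eps_jv_j$, where
$$v_1,\dots,v_8\ =\ 100,\ 200,\ 110,\ 020,\ 011,\ 002,\ 001,\ 000.$$
So $\Omega$ is stable under negation, under translation by $222$, and
under the reflection $x\leftrightarrow z$. It suffices to find its
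elements with coordinate sum $\sigma\in\{0,1,2,3\}$. As
$\sigma=3r-(\eps_7+2\eps_8+\eps_1)$, we have
\begin{equation}\label{sigma}
|\sigma-3r|\le2,
\end{equation}
so only $r=0$ and $r=1$ contribute. For $r=0$ we get the differences
$v_j-v_l$. For $r=1$ we get the sums of four distinct $v_j$ minus $111$,
since $\sum v_j=444$. Let $P=\{v_2,\dots,v_6\}$, and let
$$P_2=\{310,\ 220,\ 211,\ 202,\ 130,\ 121,\ 112,\ 031,\ 022,\ 013\}$$
be the set of sums of two distinct elements of $P$. Up to the reflection,
we obtain the following triples. (The differences $v_1-v_7$ and $v_1-v_8$
already occur in the first two rows.)
$$\renewcommand\arraystretch{1.2}
\begin{array}{c|c|l|l}
\sigma&r&\text{set}&\text{elements}\\ \hline
0&0&P-P&000,\ \pm\{1\bar10,\ 01\bar1,\ 10\bar1,\ 2\bar1\bar1,\ 11\bar2,\
        2\bar20,\ 02\bar2,\ 20\bar2\}\\ \hline
1&0&P-100&100,\ 010,\ \bar120,\ \bar111,\ \bar102\\
1&1&P-010&2\bar10,\ 100,\ 010,\ 001,\ 0\bar12\\ \hline
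2&0&P&200,\ 110,\ 020,\ 011,\ 002\\
2&1&P_2-011&30\bar1,\ 21\bar1,\ 200,\ 2\bar11,\ 12\bar1,\ 110,\ 101,\
        020,\ 011,\ 002\\ \hline
3&1&P_2-010&300,\ 210,\ 201,\ 2\bar12,\ 120,\ 111,\ 102,\ 021,\ 012,\
        003\\
3&1&232-P_2&\bar122,\ 012,\ 021,\ 030,\ 102,\ 111,\ 120,\ 201,\ 210,\
        22\bar1
\end{array}$$
Adding the reflected triples and comparing with the narrow ones, we get
the next table, which proves the lemma.
$$\renewcommand\arraystretch{1.2}
\begin{array}{c|l|c|l}
\sigma&\text{narrow, up to order}&\text{narrow, not in }\Omega&
        \text{in $\Omega$, not narrow}\\ \hline
0&000,\ 10\bar1,\ 2\bar1\bar1,\ 11\bar2&\pm1\bar21&
        \text{permutations of }20\bar2\\
1&100,\ 11\bar1,\ 20\bar1&1\bar11&\text{none}\\
2&110,\ 200,\ 21\bar1&\text{none}&30\bar1,\ \bar103\\
3&111,\ 210,\ 300,\ 22\bar1&\text{none}&\text{none}
\end{array}$$
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
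Modulo $222$, the narrow triples which are not in $\Omega$ are $313$,
$131$, $303$, $141$. The elements of $\Omega$ which are not narrow are
the permutations of $420$ and the triples $521$, $145$, $125$, $541$. So
the triples named in the theorem are the non-zero elements of
$\mathbb N^3$ which lie in
$$\Theta=\Omega\ \cup\ \big(\{303,\ 400,\ 040,\ 004\}
+\mathbb Z\cdot222\big).$$

By Section~2, the dimension type of an indecomposable system is given by
an indecomposable crown or by an exceptional tower. In the first case it
lies in $\Omega$, by Proposition~\ref{bound}. In the second case it lies
in $\Theta$ by the table in Section~\ref{exceptional}, since $000$,
$032$, $230$ and $323$ belong to $\Omega$.

\smallskip
Conversely, let $t\in\Theta\cap\mathbb N^3$ have coordinate sum
$\sigma>0$. If $t\notin\Omega$, it is realized by an exceptional tower.
If $\sigma\le4$, it is realized by a system with $V=k[T]/(T^\sigma)$. If
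$t=t(r,\eps)$ for an admissible pair with $r\ge2$, it is realized by
Proposition~\ref{realize} and Lemma~\ref{local}. By \eqref{sigma}, only
the case $r=1$, $\sigma=5$ is left. Then $222-t\in P-010$, so $t$ is one
of
$$032,\quad 122,\quad 212,\quad 221,\quad 230.$$
The outer two come from exceptional towers with $r=2$. The inner three
are also given by admissible pairs with $r=2$, because $100$, $010$ and
$001$ occur with $r=0$. Thus $t$ is realized in all cases. \qed

\begin{thebibliography}{99}

\bibitem{dr} V.~Dlab and C.~M.~Ringel, {\it Indecomposable
representations of graphs and algebras}, Mem. Amer. Math. Soc. {\bf 6}
(1976), no.~173.

\bibitem{gg} R.~Gordon and E.~L.~Green, {\it Graded Artin algebras},
J. Algebra {\bf 76} (1982), 111--137.

\bibitem{jks} B.~T.~Jensen, A.~King and X.~Su, {\it A categorification of
Grassmannian cluster algebras}, Proc. Lond. Math. Soc. {\bf 113} (2016),
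185--212; arXiv:1309.7301.

\bibitem{klm} D.~Kussin, H.~Lenzing and H.~Meltzer, {\it Nilpotent
operators and weighted projective lines}, J. Reine Angew. Math.
{\bf 685} (2013), 33--71; arXiv:1002.3797.

\bibitem{langton} S.~G.~Langton, {\it Valuative criteria for families of
vector bundles on algebraic varieties}, Ann. of Math. {\bf 101} (1975),
88--110.

\bibitem{lm} H.~Lenzing and H.~Meltzer, {\it Sheaves on a weighted
projective line of genus one, and representations of a tubular algebra},
CMS Conf. Proc. {\bf 14} (1993), 313--337.

\bibitem{diss} A.~Moore, {\it Auslander--Reiten theory for systems of
submodule embeddings}, doctoral dissertation, Florida Atlantic
University, 2009.

\bibitem{ms} A.~Moore and M.~Schmidmeier, {\it A Swiss cheese theorem for
linear operators with two invariant subspaces}, Proc. Amer. Math. Soc.
{\bf 143} (2015), 5097--5111; arXiv:1409.5772.

\bibitem{ringel} C.~M.~Ringel, {\it Tame algebras and integral quadratic
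forms}, Lecture Notes in Math. {\bf 1099}, Springer, 1984.

\bibitem{rs} C.~M.~Ringel and M.~Schmidmeier, {\it Invariant subspaces of
nilpotent linear operators.~I}, J. Reine Angew. Math. {\bf 614} (2008),
1--52; arXiv:math/0608666.

\bibitem{triangle} C.~M.~Ringel and M.~Schmidmeier, {\it Invariant
subspaces of nilpotent operators. Level, mean, and colevel: the triangle
$\mathbb T(n)$}, arXiv:2405.18592.

\bibitem{simson} D.~Simson, {\it Linear representations of partially
ordered sets and vector space categories}, Algebra, Logic and
Applications {\bf 4}, Gordon and Breach, 1992.

\end{thebibliography}

\end{document}
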